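\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ldp}{\log{\det}^{+}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The optimal bound for the jump of partial entropy}
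\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal bound for the failure of upper semi-continuity of the Ledrappier--Young partial entropies of $C^r$ diffeomorphisms, for all $1<r\le\infty$ and in every dimension. The jump of the $k$-dimensional partial entropy is at most the loss in the sum of the top $k$ Lyapunov exponents, divided by $\min\{r,\lambda_k/\lambda_{k+1}^+\}-1$. Equality occurs for every $k$, every $r$ and every value of the ratio. In particular, partial entropy can jump at an ergodic measure of a $C^\infty$ Anosov diffeomorphism. The bound comes from an inequality for arbitrary invariant measures that requires no gap between exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Entropy and Lyapunov exponents both measure the instability of an invariant measure, and neither depends continuously on the measure. Their discontinuities are related. Newhouse \cite{New}, using Yomdin's theory \cite{Yom}, proved that entropy is upper semi-continuous for $C^\infty$ maps. This fails for $C^r$ maps with $r<\infty$ \cite{DN,Buz}. Burguet \cite{Bur11} conjectured that the jump of entropy is then at most $1/(r-1)$ times the loss in the sum of the positive exponents. After his work on surfaces \cite{Bur11,Bur12}, the conjecture was proved in all dimensions by Luo and Yang \cite{LuoYang} for $r\le2$ and by Tang and Li \cite{TL} for all $r$. In the other direction, continuity of entropy can force continuity of exponents \cite{BCS,BLT}.

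Ledrappier and Young \cite{LY} refined entropy into the partial entropies $h^k$, which measure the information produced along strong unstable manifolds of dimension $k$. Along a uniformly expanding foliation this quantity is upper semi-continuous \cite{Yang,HHW}. Without domination, the first general result is that of \cite{CP}. For $C^{1+\alpha}$ diffeomorphisms, it bounds the jump of $h^k$ by the loss in the sum of the top $k$ exponents, multiplied by
\begin{equation}\label{eq:old}
\frac{10^9\dim M\,(\log\|f\|_{C^1}+1)^4}{\alpha\,\mathrm{Hyp}^k(\mu)^4},
\qquad \mathrm{Hyp}^k(\mu)=\essinf_{\mu}\,(\lambda_k-\lambda_{k+1}^+).
\end{equation}
Here $\lambda^+=\max\{\lambda,0\}$. It is natural to ask what the true constant is, and whether it tends to zero with increasing smoothness, as it does for total entropy. For ergodic measures the answer is as follows.

\begin{theorem}\label{thm:intro}
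Let $1<r\le\infty$, and let $f_n,f$ be $C^r$ diffeomorphisms of a compact manifold without boundary, with $(f_n)$ bounded in $C^r$ and $f_n\to f$ in $C^1$. Let $\mu_n$ be ergodic for $f_n$ and converge to an ergodic measure $\mu$ whose exponents satisfy $\lambda_k>\lambda_{k+1}^+$. Then
\[
\limsup_{n\to\infty}h^k_{\mu_n}(f_n)-h^k_\mu(f)\le
\max\Big\{\frac1{r-1},\frac{\lambda_{k+1}^+}{\lambda_k-\lambda_{k+1}^+}\Big\}
\limsup_{n\to\infty}\sum_{i=1}^k\big(\lambda_i-\lambda_i(\mu_n,f_n)\big).
\]
The constant is optimal for every $k$, $r$ and $\lambda_k/\lambda_{k+1}^+$.
\end{theorem}

The two terms correspond to two ways in which a strong unstable manifold of $\mu_n$ can gain entropy. It can fold, which is limited by smoothness. It can also follow a weak unstable direction of $\mu$ for a while and collect the entropy carried there, which no smoothness prevents. The theorem shows that the two effects do not add up.

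\subsection{Main results}

Let $M$ be a compact smooth Riemannian manifold of dimension $d$ without boundary. For non-integer $r$, the class $C^r$ is the usual H\"older class. Let $f$ be a $C^r$ diffeomorphism, $r>1$, with an invariant probability measure $\mu$. Write $\lambda_1(x)\ge\dots\ge\lambda_d(x)$ for the Lyapunov exponents and put $\lambda_{d+1}=-\infty$. For $\tau\ge0$ let
\[
W^{>\tau}(x)=\Big\{y:\limsup_{j\to\infty}\tfrac1j\log d(f^{-j}x,f^{-j}y)<-\tau\Big\},
\]
and let $h^{>\tau}(x,f)$ be the partial entropy of the ergodic component of $x$ along these manifolds (see Section~\ref{sec:sub}). For $1\le k\le d$ define
\[
h^k_\mu(f)=\int h^{>\lambda_{k+1}^+(x)}(x,f)\,d\mu(x),\qquad
\Lambda_k(\mu,f)=\int\sum_{i=1}^k\lambda_i^+(x)\,d\mu(x).
\]
Thus $h^k_\mu$ is the entropy along the largest strong unstable manifolds of dimension at most $k$. It is the usual $k$-dimensional partial entropy if $\lambda_k>\lambda_{k+1}^+$ almost everywhere. It is never smaller than the quantity $\tilde h^k_\mu$ of \cite{CP}, which discards the components without a gap. By \cite{LY}, $h^d_\mu$ is the metric entropy.

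Our results concern the following situation.
\begin{itemize}
\item[(A)] The maps $f_n,f$ are $C^r$ diffeomorphisms of $M$, where $1<r\le\infty$. The sequence $(f_n)$ is bounded in $C^r$ and converges to $f$ in $C^1$. The measure $\mu_n$ is $f_n$-invariant, and $\mu_n\to\mu$ in the weak$^*$ topology.
\end{itemize}
For $r=\infty$, boundedness is meant in every finite order. We write
\[
\Delta_k=\limsup_{n\to\infty}\big(\Lambda_k(\mu,f)-\Lambda_k(\mu_n,f_n)\big).
\]

\subsubsection{Along sequences of invariant measures}
The main theorem assumes nothing about the measures or their exponents.

\begin{theorem}\label{thm:main}
Assume \textup{(A)} with $r<\infty$. For every $1\le k\le d$,
\[
\limsup_{n\to\infty}\Big(h^k_{\mu_n}(f_n)+\frac{\Lambda_k(\mu_n,f_n)}{r-1}\Big)
\le\int h^{>\lambda_k^+(x)/r}(x,f)\,d\mu(x)+\frac{\Lambda_k(\mu,f)}{r-1}.
\]
\end{theorem}

If $\lambda_k^+\ge r\lambda_{k+1}^+$ almost everywhere, the integral equals $h^k_\mu(f)$. So $h^k+\Lambda_k/(r-1)$ is upper semi-continuous at every measure satisfying this condition, which has the form of the $r$-normal hyperbolicity condition of \cite{HPS}. Letting $r$ decrease to $1$ removes the uniform gap from the continuity criterion of \cite{CP}.

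\begin{corollary}\label{cor:nogap}
Assume \textup{(A)} and $\Lambda_k(\mu_n,f_n)\to\Lambda_k(\mu,f)$. Suppose that at $\mu$-almost every point either $\lambda_k>\lambda_{k+1}$ or $\lambda_{k+1}\le0$. Then $\limsup_n h^k_{\mu_n}(f_n)\le h^k_\mu(f)$.
\end{corollary}

\subsubsection{Quantitative estimates}
Put
\[
B^k(\mu)=\essinf_{x\sim\mu}\frac{\lambda_k^+(x)}{\lambda_{k+1}^+(x)}\in[1,\infty],
\]
where the ratio is $\infty$ whenever $\lambda_{k+1}(x)\le0$.

\begin{theorem}\label{thm:sharp}
Assume \textup{(A)} and $B^k(\mu)>1$. Then, with $1/\infty=0$,
\begin{equation}\label{eq:sharp}
\limsup_{n\to\infty}h^k_{\mu_n}(f_n)\le h^k_\mu(f)+\frac{\Delta_k}{\min\{r,B^k(\mu)\}-1}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with earlier work]
If $\mathrm{Hyp}^k(\mu)>0$, then $\Delta_k$ is at most the loss in $\int(\lambda_1+\dots+\lambda_k)$, which is the quantity used in \cite{CP}. For $r=1+\alpha$, Theorem~\ref{thm:sharp} therefore replaces \eqref{eq:old} by a constant no larger than $\max\{1/\alpha,\ \log\|f\|_{C^1}/\mathrm{Hyp}^k(\mu)\}$.

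For a fixed map, the case $k=d$ of Theorem~\ref{thm:main} is a consequence of \cite[Theorem~1.2]{TL}, and of \cite{LuoYang} if $r\le2$. We do not claim it as new. Those papers estimate the entropy inside small Bowen balls. That quantity does not control partial entropy when $\lambda_{k+1}>0$: it vanishes for the maps of Proposition~\ref{prop:anosov}, where $h^k$ nevertheless jumps.
\end{remark}

\subsection{Applications and examples}

The first two propositions show that \eqref{eq:sharp} can be an equality with $\Delta_k>0$ for every $k$, $r$ and $B^k(\mu)>1$ for which the constant is non-zero.

\subsubsection{Anosov diffeomorphisms}
Newhouse's theorem does not extend to partial entropies.

\begin{proposition}\label{prop:anosov}
For every $k\ge1$ and $1<B<\infty$ there are a $C^\infty$ Anosov diffeomorphism $f$ of $\T^{2k+2}$ and ergodic measures $\mu_n\to\mu$, with $\mu$ ergodic and $B^k(\mu)=B$, such that
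\[
\lim_{n\to\infty}h^k_{\mu_n}(f)-h^k_\mu(f)=\frac{\Delta_k}{B-1}>0.
\]
\end{proposition}

\subsubsection{Homoclinic tangencies}
In the remaining range, equality comes from the classical perturbation of a tangency used in \cite{DN,Buz}.

\begin{proposition}\label{prop:snake}
For every $k\ge1$ and $1<r<B\le\infty$ there are maps and ergodic measures satisfying \textup{(A)}, with $\lambda_k(\mu)>0$ and $B^k(\mu)=B$, such that
\[
\lim_{n\to\infty}h^k_{\mu_n}(f_n)-h^k_\mu(f)=\frac{\Delta_k}{r-1}>0.
\]
\end{proposition}

\subsubsection{Limits of SRB measures}
SRB measures, and more generally measures satisfying the entropy formula along strong unstable manifolds, have limits that satisfy it up to an explicit error.

\begin{proposition}\label{prop:srb}
Assume \textup{(A)}, $B^k(\mu)>1$, and $h^k_{\mu_n}(f_n)=\Lambda_k(\mu_n,f_n)$ for all $n$. Then
\[
\Lambda_k(\mu,f)-h^k_\mu(f)\le\Big(1+\frac1{\min\{r,B^k(\mu)\}-1}\Big)\Delta_k.
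\]
\end{proposition}

\bigskip\noindent{\bf Strategy of proof}\smallskip

We describe the orbit of a point on a strong unstable disc one step at a time. At time $t$ the description gives the $j$-th iterate with precision about $e^{-\theta(t-j)}$, where the weight $\theta$ slightly exceeds $\lambda_k^+/r$. As in \cite{CP}, the weight is a function on $M$, and the entropy splits into a main term and an error term.
\begin{itemize}
\item[(1)] The main term is the cost of locating the next iterate roughly. Points whose pasts agree with the above precision lie on the same manifold $W^{>\lambda_k^+/r}$. So the main term is bounded in the limit by a partial entropy of $\mu$.
\item[(2)] The error term is the cost of sharpening the past. Improving the precision by a factor $e^{-u}$ improves the Taylor approximation of the dynamics by $e^{-ru}$. We record both in one quadratic form, of the kind used in Kalman filtering. Its determinant decreases by $r-1$ units for each unit of cost, and it is bounded below by the volume growth of the disc.
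\item[(3)] To realize this cost for the nonlinear map, we summarize the distant past by polynomial charts in a bounded number of variables and update them rarely.
\end{itemize}
The closest precedents are the following. The determinant of the unweighted linearized orbit equations is used in \cite{LuoYang,TL}. Taylor approximation on orbit segments whose length grows with the precision is used in \cite{TL}. Polynomial approximation in entropy estimates goes back to Yomdin \cite{Yom}.

\bigskip\noindent{\bf Organization of the paper}\smallskip

Section~\ref{sec:coding} proves the determinant inequality and constructs the description of orbits. Section~\ref{sec:usc} deduces the main results. Section~\ref{sec:ex} treats the applications and examples. Appendix~\ref{app} proves two lemmas on polynomial maps.

\section{Weighted description of orbits}\label{sec:coding}

We write $\B$ for the closed Euclidean unit ball of any dimension, and identify quadratic forms with symmetric matrices. For a linear map $A$, let $\ldp A$ be the sum of the positive parts of the logarithms of its singular values.

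\subsection{Weighted quadratic forms}\label{sec:forms}

Fix $m\times m$ matrices $A_0,A_1,\dots$ and put $A_{i,j}=A_{j-1}\cdots A_i$. Let $E\subset\R^m$ be a subspace of dimension $\kappa$, and let $\pi$ be the orthogonal projection onto $E^\perp$. For real weights $a=(a_j)$, $\sigma=(\sigma_j)$ and $v=(v_0,\dots,v_b)\in(\R^m)^{b+1}$ define
\begin{gather*}
Q_b^\circ[a,\sigma](v)=e^{2\sigma_0}|\pi v_0|^2+\sum_{j<b}\Big(e^{2a_j}|v_j|^2+e^{2\sigma_j}|v_{j+1}-A_jv_j|^2\Big),\\
Q_b[a,\sigma](v)=Q_b^\circ[a,\sigma](v)+|v_b|^2,\qquad
\Phi_b[a,\sigma]=\tfrac12\log\det Q_b[a,\sigma].
\end{gather*}
Given $\theta_0,\theta_1,\ldots>0$, put $s_j(t)=\theta_j+\dots+\theta_{t-1}$ for $j\le t$, so that $s_t(t)=0$. A \emph{schedule} is a family of numbers $0\le a_j(t)\le s_j(t)$. Fix $\rho>1$. The \emph{gain} of the schedule at time $t\ge1$ is
\[
I_t=\Phi_t[a(t),\rho s(t)]-\Phi_t[a(t-1),\rho s(t)].
\]

\begin{proposition}\label{prop:det}
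For every schedule, every $T\ge1$ and every subspace $F\supset E$,
\[
(\rho-1)\sum_{t=1}^TI_t\le\sum_{t<T}\Big(\ldp(e^{-\rho\theta_t}A_t)+\rho\theta_t\dim F+2m\Big)-\log\Jac(A_{0,T}|_F).
\]
\end{proposition}

\begin{proof}
Put $\Phi_t=\Phi_t[s(t),\rho s(t)]$ and $\tilde\Phi_t=\Phi_t[a(t),\rho s(t)]$. Let $\Sigma$ and $\tilde\Sigma$ be the last diagonal $m\times m$ blocks of the inverses of the two corresponding forms. Then $\Sigma\le\tilde\Sigma\le I$. Put $S=I+A_t\Sigma A_t^*$ and $\tilde S=I+A_t\tilde\Sigma A_t^*$.

For $0\le u\le\theta_t$ consider
\[
Q(u)=Q_{t+1}[s(t)+u,\rho(s(t)+u)],\qquad
\tilde Q(u)=Q_{t+1}[a(t),\rho(s(t)+u)]\le Q(u).
\]
Write $Q(u)=O(u)+N(u)+V$. Here $O$ collects the terms $|v_j|^2$ with $j\le t$, $V=|v_{t+1}|^2$, and $N$ collects the remaining terms. Let $o,n,w$ be the traces of $Q^{-1}O$, $Q^{-1}N$, $Q^{-1}V$. Then
\begin{equation}\label{eq:trace}
o+n+w=m(t+2).
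\end{equation}
The form $Q(0)$ is obtained from $Q_t[s(t),\rho s(t)]$ by adding $|v_{t+1}-A_tv_t|^2+|v_{t+1}|^2$, which multiplies the determinant by $\det(I+S)$. The same holds for $\tilde Q(0)$ with $\tilde S$. Differentiating in $u$ gives
\begin{align}
\Phi_{t+1}-\Phi_t&=\tfrac12\log\det(I+S)+\int_0^{\theta_t}o\,du+\rho\int_0^{\theta_t}n\,du,\label{eq:ideal}\\
\tilde\Phi_{t+1}-\tilde\Phi_t&=\tfrac12\log\det(I+\tilde S)+I_{t+1}+\rho\int_0^{\theta_t}\tr(\tilde Q^{-1}N)\,du.\notag
\end{align}
The first and last terms in the second line are at least those in the first. Also $\tilde\Phi_0=\Phi_0$ and $\tilde\Phi_T\le\Phi_T$. Hence, with $O_t=\int_0^{\theta_t}o\,du$,
\begin{equation}\label{eq:lazy}
\sum_{t=1}^TI_t\le\sum_{t<T}O_t.
\end{equation}

Let $S(u)$ be the last diagonal block of $(O(u)+N(u))^{-1}$. Then $S(0)=S$ and $w=\tr\big(S(u)(I+S(u))^{-1}\big)$. Since $O(u)+N(u)\le e^{2\rho u}(O(0)+N(0))$, we have $S(u)\ge e^{-2\rho u}S$. Therefore
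\[
\rho\int_0^{\theta_t}w\,du\ge\tfrac12\log\det(I+S)-\tfrac12\log\det(I+e^{-2\rho\theta_t}S).
\]
Normalize by setting $\Psi_t=\Phi_t-\rho(m-\kappa)s_0(t)-\rho m\sum_{j<t}s_j(t)$. The subtracted quantity increases by $\rho\theta_t(m(t+2)-\kappa)$ from $t$ to $t+1$. Eliminating $n$ from \eqref{eq:ideal} by \eqref{eq:trace}, and using $S\le I+A_tA_t^*$, we obtain
\begin{equation}\label{eq:step}
\begin{split}
\Psi_{t+1}-\Psi_t+(\rho-1)O_t&\le\rho\kappa\theta_t+\tfrac12\log\det(I+e^{-2\rho\theta_t}S)\\
&\le\rho\kappa\theta_t+\ldp(e^{-\rho\theta_t}A_t)+m.
\end{split}
\end{equation}

Clearly $\Psi_0\le m$. To bound $\Psi_T$ from below, keep in $Q_T$ only the terms $|v_{j+1}-A_jv_j|^2$, the component of $v_0$ in $F^\perp$, and the component of $v_T$ in $A_{0,T}F$. In the variables $v_0$ and $v_{j+1}-A_jv_j$, these linear forms make a block triangular system. Its determinant gives
\[
\Psi_T\ge\log\Jac(A_{0,T}|_F)-\rho(\dim F-\kappa)s_0(T).
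\]
Now sum \eqref{eq:step} over $t<T$ and use \eqref{eq:lazy}.
\end{proof}

\subsection{Polynomial maps}

In the next two lemmas $R\ge2$, and $C$ depends only on the dimensions $n_i$. The proofs are in Appendix~\ref{app}. The first lemma imposes a constraint on a polynomial map and resets both its degree and its number of variables.

\begin{lemma}\label{lem:compress}
Let $p:[0,1]^{n_0}\to\R^{n_1}$ and $y:[0,1]^{n_0}\to\R^{n_2}$ be polynomial of degree at most $R$, and let $1\le S\le R$. There is a family of at most $R^C$ polynomial maps $p^*:[0,1]^{n_1^2+2n_1}\to\R^{n_1}$ of degree at most $4S$ with the following property. If $|p(z)|\le e^S$ and $|y(z)|\le1$, then for some $p^*$ and $u$ we have $p^*(u)=p(z)$ and
\[
Dp^*(u)\B\subset C\Big(\big\{Dp(z)\dot z:|\dot z|^2+|Dy(z)\dot z|^2\le1\big\}+e^{-S}\B\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $p:[0,1]^{n_0}\to\R^{n_1}$ be polynomial of degree at most $R$, and let $J\ge1$. The image under $p$ of the set where all minors of $Dp$ have absolute value at most $J$ is covered by at most $R^CJ$ balls of radius $1/2$.
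\end{lemma}

We shall also use these lemmas for maps into a Euclidean space of large dimension whose values span a subspace of bounded dimension. It suffices to take orthonormal coordinates in that subspace.

\subsection{Orbits starting on a disc}\label{sec:disc}

Embed $M$ smoothly in $\R^m$, use the induced metric, and let $\Pi$ be the nearest point projection from a tubular neighborhood. In this subsection $r$ is finite and not an integer. Fix a $C^r$-bounded family $\cF$ of diffeomorphisms, numbers $1<\rho<\rho'<r$, and numbers $0<\Theta_-\le\Theta_+$.

By the chain rule there is $C_1$ such that, for $f\in\cF$ and $j\ge1$, the $C^r$ norm of $f^j\circ\Pi$ is at most $e^{C_1j}$. We enlarge $C_1$ to absorb the constants in Taylor's formula. Take an integer $K\ge4$ so large that $\beta:=2\Theta_+/(K\Theta_-)<1/4$ and
\begin{equation}\label{eq:K}
\rho'(1-\beta)\ge\rho,\qquad r(1-\beta)-\frac{2C_1}{K\Theta_-}\ge\rho',\qquad(\rho-1)K\Theta_-\ge4C_1.
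\end{equation}
Put $C_0=(C_1+r\Theta_+)/(r-1)$.

Let $q$ be a large integer, and \emph{dilate the embedding by the factor $e^{C_0q}$}. This does not change first derivatives, and it multiplies Taylor remainders of order $r$ by $e^{-(r-1)C_0q}$. Let $\cP$ be a finite Borel partition of $M$ into sets of diameter at most $1$. Let $\theta:M\to[q\Theta_-,q\Theta_+]$ be constant on the atoms of $\cP$. For $f\in\cF$ and $x\in M$ put
\[
g=f^q,\qquad x_j=g^jx,\qquad A_j=D(g\circ\Pi)(x_j),\qquad\theta_j=\theta(x_j).
\]
The non-zero singular values of $A_j$ are those of $D_{x_j}g$.

\begin{proposition}\label{prop:code}
There is $C_2$ such that the following holds for all large $q$, uniformly in $f\in\cF$, $\cP$ and $\theta$. Let $W\subset M$ be an injectively immersed $C^r$ submanifold and let $\cD$ be a compact subset of $W$. There are finite Borel partitions $\cK_0\prec\cK_1\prec\cdots$ of $\cD$, and a schedule for each $x\in\cD$, with these properties.
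\begin{itemize}
\item[(a)] For $j\le t$, the partition $\cK_t$ refines $g^{-j}\cP$, and the image under $g^j$ of each atom of $\cK_t$ lies in a ball of radius $e^{-(1-\beta)s_j(t)}$.
\item[(b)] For every probability measure $\zeta$ on $\cD$,
\[
\sum_{t=1}^TH_\zeta(\cK_t\mid\cK_{t-1}\vee g^{-t}\cP)\le\int\sum_{t=1}^TI_t\,d\zeta+C_2T\log q+o(T),
\]
where the gains $I_t$ are computed with $E=T_xW$.
\end{itemize}
\end{proposition}

\begin{proof}
We attach to $x\in\cD$ finitely many labels at each time, and let $\cK_t$ be the partition defined by the labels up to time $t$. An object is \emph{known} if it is a function of the labels attached so far. A label taken from a known list of $n$ items \emph{costs} $\log n$. The entropy of a label, conditioned on the earlier ones, is at most the integral of its cost. We always take the first admissible item of a list. Admissibility will be a semi-algebraic condition on the $x_j$, the $A_j$ and $E$, so all labels are Borel.

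The first label at time $t$ is $\cP(x_t)$, which is not charged in (b). It makes known $\theta_t$ and a point $c_t$ with $|x_t-c_t|\le1$. We cover $\cD$ by the images of finitely many $C^r$ embeddings $\iota:[0,1]^\kappa\to W$, and at time $0$ we also record one whose image contains $x$. Constants $C$ do not depend on $q$, $t$, $f$ or $\cD$.

\smallskip
\emph{Step 1: the schedule.}
Let $t\ge1$ and let $2^\ell$ be the largest power of $2$ dividing $t$. The \emph{window} at time $t$ is the set of integers $j$ with $b_0\le j\le t$, where $b_0=\max\{0,t-K2^\ell\}$. Put $a_0(0)=0$. Put $a_j(t)=s_j(t)$ for $j$ in the window, and $a_j(t)=a_j(t-1)$ for $j<b_0$. The \emph{nodes} at time $t$ are the non-negative integers $t-2^ic$, where $0\le i\le\ell$ and $c\in\{0,\dots,K\}$. The first node is $b_0$ and the last is $t$.

For $j<t$ let $i\ge0$ be minimal with $t-j\le K2^i$. Then $2^i\le\max\{1,2(t-j)/K\}$. The last multiple of $2^i$ before $t$ is either at most $j$ or has $j$ in its window. So $s_j(t)-a_j(t-1)\le q\Theta_+2^i$. If $i=0$, then $j$ is in the window at time $t$. It follows that
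\begin{equation}\label{eq:stale}
a_j(t-1)\ge(1-\beta)s_j(t)-q\Theta_+,\qquad a_j(t)\ge(1-\beta)s_j(t).
\end{equation}
In the same way, consecutive nodes $b<b'$ satisfy
\begin{equation}\label{eq:gap}
b'-b\le\max\{1,2(t-b)/K\}.
\end{equation}

\smallskip
\emph{Step 2: charts and the induction.}
Let $J$ be a list of one or two times in $\{0,\dots,b\}$, and let $Q$ be a non-negative form in $(v_0,\dots,v_b)$. A \emph{chart for $(J,Q)$} is a known polynomial map $p$ on $[0,1]^{m_0}$, where $m_0=4m^2+4m$, such that for some $u$
\[
p(u)=(x_j)_{j\in J},\qquad Dp(u)\B\subset\{(v_j)_{j\in J}:Q(v)\le1\}.
\]
If the inclusion holds only after dilating the right side by $\Gamma\ge1$, we subdivide the cube and obtain a chart at cost $m_0\log\lceil\Gamma\rceil$.

We arrange that at the end of time $t$ the following objects are known:
\begin{itemize}
\item[(i)] points $c_j$ with $|x_j-c_j|\le e^{-a_j(t)}$, for all $j\le t$;
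\item[(ii)] for each node $b$ other than the first, a chart for $(b,Q_b^\circ[a(t),\rho'a(t)])$ of degree at most $C_3q(t-b+1)$.
\end{itemize}
The constant $C_3$ is fixed in Step 3. Property (a) follows from (i) and \eqref{eq:stale}.

Fix $t\ge1$ and assume (i) and (ii) for earlier times. Write $s_j=s_j(t)$ and $\sigma=\rho'a(t)$. By \eqref{eq:K} and \eqref{eq:stale}, $\sigma_j\ge\rho s_j$ for all $j$. Put $R=C_4q2^\ell$ with $C_4$ large; it will bound all degrees occurring at time $t$. Call an operation \emph{cheap} if it costs at most $C\log R$.

We first need a chart for $(b_0,Q^\circ_{b_0}[a(t),\sigma])$. Suppose $b_0>0$. Then $b_0$ was a node, and not the first one, at time $t-2^\ell$. No window since then has reached below $b_0$. So the chart stored at that time serves.

Suppose $b_0=0$, and write $a_0=a_0(t-1)$ and $x=\iota(u)$. From $c_0$ we know $u_0\in[0,1]^\kappa$ with $|u-u_0|\le C'e^{-a_0}$, where constants $C'$ may depend on $\iota$ and $q$. Let $P$ be the Taylor polynomial of $\iota$ at $u_0$ of order $\lfloor r\rfloor$. The map
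\[
(z,w)\longmapsto P(u_0+C'e^{-a_0}z)+C'e^{-ra_0}w,\qquad z\in[-1,1]^\kappa,\ w\in[-1,1]^m,
\]
takes the value $x$ at a point with $u_0+C'e^{-a_0}z=u$. There its derivative, followed by $\pi$, has norm at most $C'e^{-ra_0}$. By \eqref{eq:stale} and \eqref{eq:K} this is at most a constant $C'$ times $e^{-\sigma_0}$. So we obtain the chart at a cost independent of $t$. This case occurs for only $O(\log T)$ times $t\le T$, and contributes $o(T)$ to (b).

\smallskip
\emph{Step 3: moving a chart to the next node.}
During time $t$ we keep current weights $a_j\in\{a_j(t-1),a_j(t)\}$, and known points $c_j$ with $|x_j-c_j|\le e^{-a_j}$. Let $b<b'$ be consecutive nodes. For $b<j\le b'$ let $P_j$ be the Taylor polynomial of $g^{j-b}\circ\Pi$ at $c_b$ of order $\lfloor r\rfloor$, and let $P_b$ be the identity. By \eqref{eq:K}, \eqref{eq:stale}, \eqref{eq:gap} and the choice of $C_0$,
\[
C_1q(b'-b)-(r-1)C_0q-ra_b\le-\rho's_b.
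\]
With $\varepsilon=e^{-\rho's_b}$, Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
|P_j(x_b)-x_j|\le\varepsilon,\qquad\|DP_j(x_b)-A_{b,j}\|\le\varepsilon e^{a_b}\qquad(b\le j\le b').
\end{equation}
For large $q$ we also have $\varepsilon\le\frac12e^{-s_j}\le\frac12e^{-a_j}$ for $b\le j<b'$.

\emph{Claim.} Let $b_*\le b$ be a node. From a chart $(p_*,p_b)$ for $((b_*,b),Q_b^\circ[a,\sigma])$ we cheaply obtain a chart for $((b_*,b'),Q_{b'}^\circ[a,\sigma])$. The same holds with $b_*$ omitted, and then the new degree is at most $C_3q(t-b'+1)$.

To prove this, apply Lemma~\ref{lem:compress} to the following maps of $(u,w)\in[0,1]^{m_0}\times[-1,1]^m$:
\[
p=\big(p_*(u),\,P_{b'}(p_b(u))+\varepsilon w\big),\qquad
y=R^{-1}\big(e^{a_j}(P_j(p_b(u))-c_j)\big)_{b\le j<b'}.
\]
The map $y$ is a polynomial of degree less than $r$ in $p_b(u)\in\R^m$, so its values span a subspace of bounded dimension. Take $S=Cq(t-b_*+1)$ with $C$ large, reading $b$ for $b_*$ if $b_*$ is omitted. Let $u$ be the point in the definition of a chart. By \eqref{eq:taylor} there is $w$ with $p(u,w)=(x_{b_*},x_{b'})$, and at this point $|y|\le1$ and $|p|\le e^S$.

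Let $(\dot u,\dot w)$ have norm at most $1$ and satisfy $|Dy\,\dot u|\le1$. There is $v$ with $Q_b^\circ(v)\le1$ and $(v_{b_*},v_b)=D(p_*,p_b)\dot u$. The condition on $Dy$ gives $|DP_j(x_b)v_b|\le Re^{-a_j}$ for $b\le j<b'$, and in particular $|v_b|\le Re^{-a_b}$. Extend $v$ by
\[
v_j=A_{b,j}v_b\quad(b<j<b'),\qquad v_{b'}=DP_{b'}(x_b)v_b+\varepsilon\dot w.
\]
Then $Dp\,(\dot u,\dot w)=(v_{b_*},v_{b'})$. By \eqref{eq:taylor}, $|v_j|\le2Re^{-a_j}$ for $b\le j<b'$. Among the new differences $v_{j+1}-A_jv_j$ only the last can be non-zero. Its norm is at most $(R+1)\varepsilon$, and $\varepsilon\le e^{-\sigma_{b'-1}}$. Hence $Q_{b'}^\circ(v)\le R^C$.

Changing $v_{b_*}$ and $v_{b'}$ by vectors of norm $e^{-S}$ changes $Q^\circ_{b'}(v)^{1/2}$ by at most $1$. Indeed, all coefficients involved are at most $e^{S/2}$ by the choice of $S$. So one of the maps given by Lemma~\ref{lem:compress} is a chart up to a factor $R^C$. Selecting it and subdividing are cheap. Its degree is at most $4S$, and $t-b\le2(t-b')+2$ by \eqref{eq:gap}. This proves the claim.

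\smallskip
\emph{Step 4: sharpening one block.}
We treat the blocks $[b,b')$ between consecutive nodes from left to right. On reaching $b$, we have $a_j=a_j(t)$ for $j<b$ and $a_j=a_j(t-1)$ for $b\le j<t$, and we hold a chart for $(b,Q_b^\circ[a,\sigma])$. Let $a'$ be obtained from $a$ by setting $a'_j=s_j$ on the block, and put
\[
I=\Phi_t[a',\rho s]-\Phi_t[a,\rho s]\ge0.
\]
We show that the block can be located with the precision $a'$ at cost $I$, plus cheap operations.

Apply the claim repeatedly with $b_*=b$, to obtain a chart $(p_*,p_t)$ for $((b,t),Q_t^\circ[a,\sigma])$. Apply Lemma~\ref{lem:compress} once more, with the same $S$, to $p_*$ and $y=p_t-c_t$. After subdividing, we get a chart $p$ for $(b,Q_t[a,\sigma])$. Since $\sigma\ge\rho s$, it is also a chart for $(b,Q)$, where $Q=Q_t[a,\rho s]$. Put
\[
Y(u)=\big(e^{s_j}P_j(p(u))\big)_{b\le j<b'},\qquad Zv=(e^{s_j}v_j)_{b\le j<b'}.
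\]
The values of $Y$ span a subspace of bounded dimension.

Suppose $Q(v)\le1$ and $b<j<b'$. By \eqref{eq:gap}, $j-b\le2(t-b)/K$ and $t-j\ge(t-b)/2$. So $C_1q(j-b)\le(\rho-1)s_j$ by \eqref{eq:K}, and
\[
|v_j-A_{b,j}v_b|\le(j-b)e^{C_1q(j-b)-\rho s_j}\le Re^{-s_j}.
\]
Together with \eqref{eq:taylor} and $|v_b|\le e^{-a_b}$, this shows that at the point $u$ of the chart
\[
DY(u)\B\subset\{Zv:Q(v)\le1\}+R^C\B.
\]
Hence $DY(u)DY(u)^*\le R^C(\mathrm{Id}+\frac12ZQ^{-1}Z^*)$. On the block $s_j-a_j\ge\theta_{t-1}\ge1$, so $Q_t[a',\rho s]\ge Q+\frac12Z^*Z$. As $DY(u)$ has at most $m_0$ non-zero singular values, each of its minors is bounded by
\[
R^C\det\big(\mathrm{Id}+\tfrac12ZQ^{-1}Z^*\big)^{1/2}
=R^C\Big(\frac{\det(Q+\frac12Z^*Z)}{\det Q}\Big)^{1/2}\le R^Ce^{I}.
\]

We have $I\le R^3$, because $Q_t[a',\rho s]\le e^{2R}Q$ and the difference of these forms has rank at most $R$. So recording $\lceil I\rceil$ is cheap. By Lemma~\ref{lem:cover} we can then record a ball of radius $1/2$ containing $Y(u)$, at cost $I+C\log R$. By \eqref{eq:taylor} and $\varepsilon\le\frac12e^{-s_j}$, this gives new points $c_j$ with $|x_j-c_j|\le e^{-s_j}$ on the block.

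Now replace $a$ by $a'$. The form $Q_b^\circ$ does not change, so the chart held on reaching $b$ is still valid. Apply the claim to it with $b_*$ omitted. The result is the chart required by (ii) at $b'$, and we pass to the next block. After the last block, (i) and (ii) hold at time $t$.

\smallskip
\emph{Step 5: the total cost.}
The numbers $I$ of the successive blocks add up to $I_t$. There are at most $(K+1)(\ell+1)$ nodes, so at most $C(\ell+1)^2$ cheap operations are made at time $t$. At most $T2^{-\ell}$ times $t\le T$ have a given value of $\ell$. The cheap operations therefore cost at most
\[
CT\sum_{\ell\ge0}2^{-\ell}(\ell+1)^2\log(C_4q2^\ell)\le C_2T\log q.
\]
This proves (b).
\end{proof}

\section{Upper semi-continuity of partial entropy}\label{sec:usc}

\subsection{Subordinate partitions}\label{sec:sub}

We recall the facts we need from Pesin theory. Let $g$ be a $C^r$ diffeomorphism, with $r>1$ not an integer, let $\nu$ be ergodic, and let $\tau\ge0$. For almost every $x$, the set $W^{>\tau}(x)$ is an injectively immersed $C^r$ submanifold, possibly a point. It is tangent at $x$ to the sum of the Oseledets spaces with exponent greater than $\tau$ \cite[Sections~5--6]{Rue}.

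By \cite{LS,LY} there is a \emph{subordinate} measurable partition $\xi$. This means that $\xi(x)$ is a relatively compact neighborhood of $x$ in $W^{>\tau}(x)$ for almost every $x$, and that $g^{-j}\xi$ increases to the partition into points. The partial entropy is
\[
h^{>\tau}=H_\nu(g^{-1}\xi\mid\xi)\le d\log\|Dg\|.
\]
It does not depend on the choice of $\xi$. Passing to the $q$-th iterate multiplies the exponents and the corresponding partial entropies by $q$. For a finite partition $\cP$ write $\cP_i^j=g^{-i}\cP\vee\dots\vee g^{-j}\cP$.

\begin{lemma}\label{lem:leaf}
Let $\cZ$ be a measurable partition with $\cZ(x)\subset W^{>\tau}(x)$ almost everywhere, and let $\cP$ be finite. Then $\limsup_N\frac1NH_\nu(\cP_1^N\mid\cZ)\le h^{>\tau}$.
\end{lemma}

\begin{proof}
Since $H_\nu(\cP\mid g^{-i}\xi)\to0$,
\[
H_\nu(\cP_1^N\mid\xi)\le H_\nu(g^{-N}\xi\mid\xi)+\sum_{i<N}H_\nu(\cP\mid g^{-i}\xi)=Nh^{>\tau}+o(N).
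\]
A leaf contains only countably many disjoint sets with non-empty interior. So almost every conditional measure $\nu_x^{\cZ}$ is carried by countably many atoms of $\xi$. Hence the set $G_n=\{x:\nu^{\cZ}_x(\xi(x))\ge1/n\}$ has measure tending to $1$.

Let $\xi'$ agree with $\xi$ on $G_n$ and have the complement of $G_n$ as one atom. It has at most $n+1$ atoms in each atom of $\cZ$, and $G_n$ is $\cZ\vee\xi$-measurable. Therefore
\[
H_\nu(\cP_1^N\mid\cZ)\le\log(n+1)+H_\nu(\cP_1^N\mid\xi)+(1-\nu(G_n))N\log\#\cP.
\]
Divide by $N$, and let $N$ and then $n$ tend to infinity.
\end{proof}

\subsection{The main term and the error term}

We return to the setting of Section~\ref{sec:disc}. Let $\omega=(\omega_j)_{j\ge1}$ be independent and uniform in $[0,1]^m$, and write $\E$ for expectation over random grids. Put
\[
\delta_j(x)=\exp\Big(-(1-2\beta)\sum_{i=1}^j\theta(g^{-i}x)\Big).
\]
For $L\in\mathbb N\cup\{\infty\}$, let $\cQ_\omega^L$ be the partition that records
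\begin{itemize}
\item the atoms $\cP(g^{-j}x)$ for $0\le j\le L$, and
\item the cube of the grid $\delta_j(x)(\omega_j+\Z^m)$ containing $g^{-j}x$, for $1\le j\le L$.
\end{itemize}
For an invariant measure $\nu$ and finite $N,L$, define
\[
\mathsf M_{N,L}(\nu,g)=\frac1N\,\E H_\nu(\cP_1^N\mid\cQ_\omega^L),\qquad
\mathsf E(\nu,g)=\int\big(\ldp(e^{-\rho\theta}Dg)+k\rho\theta\big)\,d\nu.
\]

\begin{proposition}\label{prop:split}
There is $C$ such that for all large $q$, all $N,L$, all $f\in\cF$ and all $f$-invariant $\nu$,
\[
q\Big(h^k_\nu(f)+\frac{\Lambda_k(\nu,f)}{\rho-1}\Big)\le\mathsf M_{N,L}(\nu,g)+\frac{\mathsf E(\nu,g)}{\rho-1}+C\log q.
\]
\end{proposition}

\begin{proof}
The main term is concave under ergodic decomposition and the other terms are affine. So we may assume that $\nu$ is ergodic for $f$. Let $\xi$ be subordinate for $f$, with $\tau=\lambda_{k+1}^+$. Then $H_\nu(g^{-1}\xi\mid\xi)=qh^k_\nu(f)$.

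Let $E(x)=T_xW^{>\tau}(x)$. If $\lambda_{k+1}\le0$, put $F(x)=E(x)$. Otherwise choose measurably a $k$-dimensional space $F(x)$ by adding to $E(x)$ a subspace of the Oseledets space of $\lambda_{k+1}$. Put
\[
U_T(x)=\sum_{t<T}\big(\ldp(e^{-\rho\theta_t}D_{x_t}g)+k\rho\theta_t\big)-\log\Jac(D_xg^T|_{F(x)}).
\]
By Oseledets' theorem, $\frac1T\int U_T\,d\nu\to\mathsf E(\nu,g)-q\Lambda_k(\nu,f)$.

Let $\zeta$ be the conditional measure on a typical atom of $\xi$. Apply Proposition~\ref{prop:code} to the closure of this atom in its leaf. Let $T$ be a multiple of $N$, and let $\sum'$ denote summation over the multiples $t$ of $N$ with $0\le t<T$. The chain rule and Propositions~\ref{prop:det} and~\ref{prop:code} give
\begin{equation}\label{eq:HK}
H_\zeta(\cK_T)\le{\sum}'H_\zeta(g^{-t}\cP_1^N\mid\cK_t)+\frac1{\rho-1}\int U_T\,d\zeta+CT\log q+o(T).
\end{equation}

We now replace the partitions $\cK_t$, which depend on the atom, by fixed ones. Consider a ball of radius $\epsilon\delta$, with $\epsilon<1/2$, and a uniformly shifted grid of mesh $\delta$. The ball meets at most $2^m$ cubes, and it meets more than one with probability at most $2m\epsilon$. So the expected logarithm of the number of cubes it meets is at most $2m^2\epsilon$. By Proposition~\ref{prop:code}(a), for $t\ge L$ and large $q$,
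\[
\E H_\zeta(g^{-t}\cQ_\omega^L\mid\cK_t)\le\sum_{j\ge1}2m^2e^{-\beta q\Theta_-j}\le1.
\]
Let $\cR$ be the partition by the grid $\omega_0+2^{-i}\Z^m$, with $i$ fixed and $\omega_0$ uniform in $[0,1]^m$. The same estimate shows that $\E H_\zeta(\cR_0^{T-1}\mid\cK_T)$ is bounded independently of $T$. Thus \eqref{eq:HK} yields
\[
\limsup_{T\to\infty}\frac1T\Big(\E H_\zeta(\cR_0^{T-1})-{\sum}'\E H_\zeta(g^{-t}\cP_1^N\mid g^{-t}\cQ_\omega^L)-\frac{\int U_T\,d\zeta}{\rho-1}\Big)\le C\log q.
\]

The expression under the upper limit is a measurable function of the atom, bounded uniformly in $T$. Integrate it using Fatou's lemma. By concavity of conditional entropy and invariance of $\nu$,
\[
\limsup_{T\to\infty}\frac1T\,\E H_\nu(\cR_0^{T-1}\mid\xi)\le\mathsf M_{N,L}(\nu,g)+\frac{\mathsf E(\nu,g)-q\Lambda_k(\nu,f)}{\rho-1}+C\log q.
\]
Finally, the chain rule gives
\[
Tq\,h^k_\nu(f)=H_\nu(g^{-T}\xi\mid\xi)\le H_\nu(\cR_0^{T-1}\mid\xi)+T\,H_\nu(g^{-1}\xi\mid\xi\vee\cR).
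\]
As $i\to\infty$ the partition $\cR$ increases to the partition into points. Since $H_\nu(g^{-1}\xi\mid\xi)<\infty$, it follows that $\E H_\nu(g^{-1}\xi\mid\xi\vee\cR)\to0$. This completes the proof.
\end{proof}

\subsection{The limit of the main term}

Assume (A), and put $g_n=f_n^q$, $g=f^q$. Let $\bar\theta$ be the limit of the Birkhoff averages of $\theta$ under $g^{-1}$.

\begin{lemma}\label{lem:mainterm}
Suppose that $\mu(\partial\cP)=0$. Then $\mathsf M_{N,L}(\mu_n,g_n)\to\mathsf M_{N,L}(\mu,g)$. Moreover, for every measurable $f$-invariant function $\tau\ge0$,
\[
\inf_{N,L}\frac{\mathsf M_{N,L}(\mu,g)}q\le\int h^{>\tau(x)}(x,f)\,d\mu+d\log\|Df\|\cdot\mu\{(1-2\beta)\bar\theta\le q\tau\}.
\]
\end{lemma}

\begin{proof}
The distribution of $(g_n^jx)_{-L\le j\le N}$ under $\mu_n$ converges to that of $(g^jx)_{-L\le j\le N}$ under $\mu$. The partitions $\cP_1^N$ and $\cQ^L_\omega$ are pulled back from finite partitions of $M^{L+N+1}$ that do not depend on $n$. For almost every $\omega$ their boundaries are null for the limit distribution. The first assertion follows by dominated convergence.

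As $L\to\infty$, $\mathsf M_{N,L}(\mu,g)$ decreases to $\frac1N\E H_\mu(\cP_1^N\mid\cQ_\omega^\infty)$. If $y\in\cQ^\infty_\omega(x)$, then $|g^{-j}x-g^{-j}y|\le\sqrt m\,\delta_j(x)$ for all $j\ge1$. So $\cQ_\omega^\infty(x)$ lies in the manifold $W^{>0}(x)$ of $f$. It lies in $W^{>\tau(x)}(x)$ if $(1-2\beta)\bar\theta(x)>q\tau(x)$.

In particular, backward Birkhoff averages of continuous functions are constant on the atoms of $\cQ^\infty_\omega$. So this partition refines the ergodic decomposition of $(g,\mu)$, and $H_\mu(\cP_1^N\mid\cQ^\infty_\omega)$ is the average of the same quantity over the ergodic components. Apply Lemma~\ref{lem:leaf} to each component, with threshold $q\tau$ if $(1-2\beta)\bar\theta>q\tau$ there and with threshold $0$ otherwise. Fatou's lemma gives the second assertion.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
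Put $\tau=\lambda_k^+/r$, a bounded invariant function on $(M,\mu)$. Fix $1<\rho<r$ and $\epsilon>0$. We use Section~\ref{sec:disc} for the family $\cF=\{f_n\}$, with a non-integer regularity in $(\rho,r]$.

Choose a function $\vartheta\ge\epsilon$ with finitely many values, continuous at $\mu$-almost every point, such that $\|\vartheta-\tau-2\epsilon\|_{L^1(\mu)}\le\epsilon^2$. Let $\Theta_-$ and $\Theta_+$ be its extreme values. Take $K$ so large that, in addition to \eqref{eq:K}, $(1-2\beta)(\tau+\epsilon)>\tau$ almost everywhere.

For large $q$ put $\theta=q\vartheta$, and choose $\cP$ as in Section~\ref{sec:disc} with $\mu(\partial\cP)=0$. Since $\tau$ is invariant, $\|\bar\theta/q-\tau-2\epsilon\|_{L^1(\mu)}\le\epsilon^2$. Markov's inequality gives $\mu\{(1-2\beta)\bar\theta\le q\tau\}\le\epsilon$. Also $\mathsf E(\mu_n,g_n)\to\mathsf E(\mu,g)$, because $Dg_n\to Dg$ uniformly. Proposition~\ref{prop:split} and Lemma~\ref{lem:mainterm} now give
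\begin{multline*}
\limsup_{n\to\infty}\Big(h^k_{\mu_n}(f_n)+\frac{\Lambda_k(\mu_n,f_n)}{\rho-1}\Big)\\
\le\int h^{>\tau(x)}(x,f)\,d\mu+\frac{\mathsf E(\mu,f^q)}{q(\rho-1)}+\epsilon\,d\log\|Df\|+\frac{C\log q}q.
\end{multline*}

By Oseledets' theorem, as $q\to\infty$,
\[
\frac{\mathsf E(\mu,f^q)}q\longrightarrow\int\Big(\sum_{i=1}^d(\lambda_i-\rho\vartheta)^++k\rho\vartheta\Big)\,d\mu.
\]
Let $q\to\infty$, then $\epsilon\to0$, then $\rho\to r$. In the limit $\rho\vartheta$ becomes $\lambda_k^+$. The theorem follows from the identity
\[
\sum_{i=1}^d(\lambda_i-\lambda_k^+)^++k\lambda_k^+=\sum_{i=1}^k\lambda_i^+.\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:nogap}]
Condition (A) still holds if $r$ is replaced by a finite $r_1\in(1,r]$. At a point where $\lambda_k^+\ge r_1\lambda_{k+1}^+$, the exponents greater than $\lambda_k^+/r_1$ are exactly those greater than $\lambda_{k+1}^+$. At such a point the integrands $h^{>\lambda_k^+/r_1}$ and $h^{>\lambda_{k+1}^+}$ coincide. So Theorem~\ref{thm:main} gives
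\[
\limsup_{n\to\infty}h^k_{\mu_n}(f_n)\le h^k_\mu(f)+\frac{\Delta_k}{r_1-1}+d\log\|Df\|\cdot\mu\{\lambda_k^+<r_1\lambda_{k+1}^+\}.
\]
For Theorem~\ref{thm:sharp}, let $r_1$ increase to $\min\{r,B^k(\mu)\}$; the last term vanishes. For Corollary~\ref{cor:nogap}, $\Delta_k=0$ and the last term tends to $0$ as $r_1\to1$.
\end{proof}

The inequality in Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:sharp}. Its optimality is proved next.

\section{Applications and examples}\label{sec:ex}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$. It suffices to construct the examples for $k=1$. For larger $k$, multiply the maps by $k-1$ copies of a high power of $A$, and the measures by the Dirac mass at the origin. The quantities $h^k$, $B^k$, $\Delta_k$ of the product equal $h^1$, $B^1$, $\Delta_1$ of the original system.

\subsection{Anosov diffeomorphisms}

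\begin{proof}[Proof of Proposition~\ref{prop:anosov}]
Let $\chi>1$ be the expanding eigenvalue of $A$, with unit eigenvector $\mathbf u$. Choose a smooth function $\psi$ on $\T^2$ with
\[
\psi(0)=0,\qquad\partial_{\mathbf u}\psi\ge(1-\chi)/2,\qquad\chi+\partial_{\mathbf u}\psi(0)\ge\chi^B.
\]
Put $F_s(x)=Ax+s\psi(x)\mathbf u$ for $0\le s\le1$. In the eigenbasis of $A$, the derivative of $F_s$ is triangular. Its diagonal entries are $\chi+s\partial_{\mathbf u}\psi>1$ and $\chi^{-1}$. So $F_s$ is an Anosov diffeomorphism, topologically conjugate to $A$.

Let $a(s)$ be the positive exponent of the fixed point $0$, and $b(s)$ that of the SRB measure. Both are continuous in $s$. The entropy of the SRB measure is $b(s)$, so $b(s)\le\log\chi$. Thus $a(0)=b(0)$ and $a(1)\ge Bb(1)$. Fix $s$ with $a(s)=Bb(s)$. Write $F$, $a$, $b$ for the corresponding objects and $\mathsf m$ for the SRB measure.

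Define $f(x,y)=(y,Fx)$ on $\T^4$. Then $f^2=F\times F$, so $f$ is Anosov. The measure
\[
\mu=\tfrac12(\delta_0\times\mathsf m+\mathsf m\times\delta_0)
\]
is ergodic for $f$, with positive exponents $a/2>b/2$. Hence $B^1(\mu)=B$. The strong unstable manifold of $(0,y)$ is $W^u_F(0)\times\{y\}$, which meets $\{0\}\times\T^2$ in one point. So $h^1_\mu(f)=0$.

Fix $0<t<1/2$ and put $\nu=(1-t)\,\delta_0\times\mathsf m+t\,\mathsf m\times\delta_0$. This measure is $f^2$-invariant and has entropy $b$. The map $f^2$ is expansive and has the specification property. By the entropy density of ergodic measures \cite{EKW}, there are $f^2$-ergodic measures $\nu_n\to\nu$ with $h_{\nu_n}(f^2)\to b$.

The positive exponents of $\nu_n$ are those of its two marginals, and they converge to $(1-t)a+tb>(1-t)b+ta$. So for large $n$ the strong unstable manifolds of $\nu_n$ are the sets $W^u_F(x)\times\{y\}$. Let $\nu_n'$ be the second marginal. Since $F$ is expansive, $\limsup_nh_{\nu_n'}(F)\le(1-t)b$.

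Let $\mathcal A$ be a finite partition of $\T^2$ of small diameter. It is a generator for $F$, and the atoms of $\bigvee_{j\ge0}F^j\mathcal A$ lie in unstable manifolds. Apply Lemma~\ref{lem:leaf} to $f^2$, with $\cP=\mathcal A\times\T^2$ and with $\cZ$ the product of $\bigvee_{j\ge0}F^j\mathcal A$ and the partition into points. The limit in that lemma is the entropy of $\nu_n$ relative to the second factor. By the Abramov--Rokhlin formula,
\[
h^1_{\nu_n}(f^2)\ge h_{\nu_n}(f^2)-h_{\nu'_n}(F),\qquad\text{so}\qquad\liminf_{n\to\infty}h^1_{\nu_n}(f^2)\ge tb.
\]

The measures $\mu_n=\frac12(\nu_n+f_*\nu_n)$ are ergodic for $f$ and converge to $\mu$. They satisfy $\Delta_1=t(a-b)/2$ and
\[
\liminf_{n\to\infty}h^1_{\mu_n}(f)\ge\frac{tb}2=\frac{\Delta_1}{B-1}.
\]
Theorem~\ref{thm:sharp} gives the reverse inequality for the upper limit.
\end{proof}

\subsection{Homoclinic tangencies}

\begin{proof}[Proof of Proposition~\ref{prop:snake}]
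Take a smooth diffeomorphism $f$ of the sphere with an interval of homoclinic tangencies, in the following standard form. In a chart containing $[-3,3]^2$ it equals $(x,y)\mapsto(e^ax,e^{-b}y)$, with $0<a<b$. Some iterate $f^\ell$ sends $(1+z,y)$ to $(y,1-z)$ for small $z,y$.

Put $N_n=e^{an/r}$ and $f_n=\phi_n\circ f$. Here $\phi_n$ is supported in a small fixed neighborhood of $(0,1)$, and near that point it equals
\[
(x,y)\longmapsto\big(x+e^{-an}(1+\sin N_ny),\,y\big).
\]
With a fixed cut-off function, $(f_n)$ is bounded in $C^r$ and converges to $f$ in $C^1$.

Use coordinates $(z,w)$ for the point $(1+z,e^{-bn}w)$. For a small fixed $\delta$, the map $f_n^{n+\ell}$ acts on the rectangle $|z|\le\delta$, $|w|\le2$ by
\[
(z,w)\longmapsto\big(\sin(N_n(1-z))+e^{(a-b)n}w,\ 1-z\big).
\]
For large $n$ this map has a horseshoe with at least $cN_n$ full branches, where $c>0$ is fixed. Let $\mu_n$ be the ergodic $f_n$-invariant measure generated by its measure of maximal entropy. Then $\mu_n\to\mu=\delta_0$ and $\liminf_nh_{\mu_n}(f_n)\ge a/r$.

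Each $\mu_n$ has one positive exponent, so $h^1_{\mu_n}=h_{\mu_n}$. By Ruelle's inequality $\Lambda_1(\mu_n,f_n)\ge h_{\mu_n}(f_n)$, whence $\Delta_1\le a(1-1/r)$. Since $h^1_\mu=0$, Theorem~\ref{thm:sharp} gives
\[
\frac ar\le\liminf_nh^1_{\mu_n}(f_n)\le\limsup_nh^1_{\mu_n}(f_n)\le\frac{\Delta_1}{r-1}\le\frac ar.
\]
This settles $B=\infty$. For $r<B<\infty$, take the product with a circle diffeomorphism, at a fixed point with exponent $a/B$. As $a/B<a/r$, this changes neither $h^1$ nor $\Lambda_1$ for large $n$.
\end{proof}

\begin{remark}
With $N_n=e^{an}/n$ the same construction still gives $f_n\to f$ in $C^1$, while both $h^1_{\mu_n}$ and $\Lambda_1(\mu_n,f_n)$ tend to $a$. So the $C^r$ bound in (A) cannot be dropped from Corollary~\ref{cor:nogap}.
\end{remark}

\subsection{Limits of SRB measures}

\begin{proof}[Proof of Proposition~\ref{prop:srb}]
We have
\[
\Lambda_k(\mu,f)-\Delta_k=\liminf_n\Lambda_k(\mu_n,f_n)\le\limsup_nh^k_{\mu_n}(f_n).
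\]
Now apply Theorem~\ref{thm:sharp}.
\end{proof}

\appendix
\section{Proofs of the lemmas on polynomial maps}\label{app}

The complexity of a semi-algebraic set is the sum of the degrees of the polynomials in a quantifier-free description. We use two known results, in spaces of bounded dimension.
\begin{itemize}
\item[(S1)] A first-order formula with boundedly many variables and boundedly many polynomials, each of degree at most $R$, defines a set of complexity at most $R^C$ with at most $R^C$ connected components. This follows from cylindrical algebraic decomposition \cite{BPR}.
\item[(S2)] Let $X\subset[0,1]^n$ be semi-algebraic, of dimension $e$ and complexity at most $R^C$, and let $s\in\mathbb N$. Then $X$ is covered by the images of at most $R^{C'}s^e$ maps $\phi:(0,1)^e\to X$ with $\|\partial^\alpha\phi\|_\infty\le\alpha!$ for $|\alpha|\le s$. This is the form of the Yomdin--Gromov lemma due to Binyamini and Novikov \cite[Theorem~1]{BN}.
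\end{itemize}
Let $Z$ be a compact set and $\varphi:Z\to\R^n$ a continuous map, both defined by formulas as in (S1). The \emph{section} of $\varphi$ is the set of points that are lexicographically least in their fibers. It has dimension at most $n$ and complexity at most $R^C$, and it has the same image as $Z$.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $Z=\{|p|\le e^S,\ |y|\le1\}$, and put
\[
\Sigma(z)=Dp(z)\big(I+Dy(z)^*Dy(z)\big)^{-1}Dp(z)^*.
\]
The ellipsoid in the statement is $\Sigma(z)^{1/2}\B$. Let $Z'$ be the section of $(p,\Sigma)$ on $Z$. Its dimension $e$ is at most $n_1+n_1^2$.

Apply (S2), after an affine rescaling, to the graph of $(y,e^{-S}p)$ over $Z'$, with $s=\lceil3S\rceil$. We obtain at most $R^C$ maps $\phi:(0,1)^e\to Z'$ whose images cover $Z'$. The derivatives $\partial^\alpha$ of $\phi$, $y\circ\phi$ and $e^{-S}p\circ\phi$ are bounded by $C\alpha!$ for $|\alpha|\le s$. In particular, $D(p\circ\phi)(u)\B\subset C\,\Sigma(\phi(u))^{1/2}\B$.

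Cut the domain into boundedly many cubes of $\ell^1$-diameter at most $1/4$. On each cube let $P$ be the Taylor polynomial of $p\circ\phi$ of order $s-1$ at the center. The difference $p\circ\phi-P$ and its first derivatives are bounded by $Ce^Ss4^{-s}\le C'e^{-S}$. Take the maps
\[
p^*(u,w)=P(u)+C'e^{-S}w,\qquad w\in[-1,1]^{n_1},
\]
rescaled to the unit cube and with dummy variables added. For $z\in Z$ there is $z'=\phi(u)\in Z'$ with $p(z')=p(z)$ and $\Sigma(z')=\Sigma(z)$. The corresponding map $p^*$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The argument follows the method of Vitushkin variations; see \cite{YC}. Let $Z$ be the compact set where all minors are bounded by $J$, and put $X=p(Z)$. For $I\subset\{1,\dots,n_1\}$ let $\pi_I$ be the coordinate projection onto $\R^I$.

The section of $\pi_I\circ p$ on $Z$ has dimension at most $|I|$. By (S2) it is covered by the images of at most $R^C$ maps $\phi$ with bounded derivative. By the Cauchy--Binet formula, each $\pi_I\circ p\circ\phi$ has Jacobian at most $CJ$. Hence
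\[
\mathrm{vol}_{|I|}(\pi_IX)\le R^CJ.
\]
For $I=\emptyset$ this holds because $J\ge1$.

Consider the grid $\omega+\Z^{n_1}$. In each closed cube meeting $X$, choose a face of least dimension that meets $X$. This face spans a plane $\pi_I^{-1}(c)$ with $c\in\pi_I\omega+\Z^I$. Its relative boundary misses $X$, so its relative interior contains a whole component of $X\cap\pi_I^{-1}(c)$. By (S1) there are at most $R^C$ such components for each plane, and each face belongs to at most $2^{n_1}$ cubes. So the number of cubes meeting $X$ is at most
\[
R^C\sum_I\#\big(\pi_IX\cap(\pi_I\omega+\Z^I)\big).
\]
The mean of this bound over $\omega\in[0,1]^{n_1}$ is at most $R^CJ$. Choose $\omega$ attaining at most the mean, and cover each cube by boundedly many balls of radius $1/2$.
\end{proof}

\end{document}
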